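\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{\sc Lemma}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{corollary}{\sc Corollary}
\newtheorem{remark}{\sc Remark}
\newtheorem{example}{\sc Example}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.}\ }{\hfill$\square$\medskip}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\wt}{\operatorname{wt}}

\title{\textsc{Cutting polybox codes and the smallest non-extendible cube packings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be an alphabet of $q$ letters which are matched in pairs $s,s'$. Words $v,w\in S^d$ are dichotomous if $v_i=w_i'$ at some position $i$, and a set of pairwise dichotomous words is a polybox code. A code is non-extendible if no word can be added to it. Let $f_q(d)$ be the least size of a non-extendible code in $S^d$. The number $f_4(d)$ is the least number of cubes, per period, in a non-extendible $4\Z^d$-periodic packing by integer translates of $[0,2)^d$. Dutour Sikiri\'c, Itoh and Poyarkov proved that $\lim f_4(d)^{1/d}$ lies between $4/3$ and $4^{1/3}$, and left its value open. We show that the limit is $4/3$. More precisely, if $q\geq 4$ is a power of two, then $(q/(q-1))^d\leq f_q(d)\leq c_q\,d\,(q/(q-1))^d$, where $c_q$ depends only on $q$. The codes are obtained by appending a bounded number of stars to the words of a random linear space and cutting these stars with letters which depend linearly on the word.
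\end{abstract}

\section{Introduction}

Let $S$ be a set of $q$ {\it letters} with a fixed point free involution $s\mapsto s'$. We write $[d]=\{1,\dots,d\}$ and call the elements of $S^d$ {\it words}. Words $v,w$ are {\it dichotomous} if $v_i=w_i'$ for some $i\in[d]$; otherwise they {\it overlap}. In particular, every word overlaps itself. Dichotomous words which differ at only one position are a {\it twin pair}. A {\it polybox code}, or briefly a {\it code}, is a set of pairwise dichotomous words. A code $V\subset S^d$ is {\it non-extendible} if every word of $S^d$ overlaps a word of $V$, that is, if $V$ lies in no larger code. The least size of such a code is denoted by $f_q(d)$.

These notions describe cube packings of the flat torus $\T^d=\R^d/2\Z^d$. Take for $S$ the multiples of $2/q$ modulo $2$, and put $s'=s+1$. The cubes $[0,1)^d+v$ and $[0,1)^d+w$ are disjoint in $\T^d$ exactly when $v$ and $w$ are dichotomous. So codes are packings, and codes with $2^d$ words, called {\it cube tiling codes}, are tilings. For $q=4$ we get, after scaling by two, the $4\Z^d$-periodic packings by integer translates of $[0,2)^d$. This is the class in which Keller's conjecture was disproved (\cite{LS}).

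\begin{example}\label{ex}
{\rm Let $S=\{a,a',b,b'\}$ and
$$
V=\{aaa,\; a'bb',\; b'a'b,\; bb'a'\}.
$$
The set $V$ is a code, and at each position every letter occurs once. Thus any word is dichotomous to at most three words of $V$, and $V$ is non-extendible.}
\end{example}

A word overlaps $(q-1)^d$ of the $q^d$ words, and so
\begin{equation}\label{lower}
f_q(d)\geq \Bigl(\frac{q}{q-1}\Bigr)^d .
\end{equation}
Dutour Sikiri\'c, Itoh and Poyarkov \cite[Section 3]{DIP} showed that $f_4(d+d')\leq f_4(d)f_4(d')$. Hence the limit $\beta=\lim_{d\to\infty}\frac1d\ln f_4(d)$ exists, and (\ref{lower}) and Example \ref{ex} give
$$
\frac43\leq e^{\beta}\leq 4^{1/3}=1.587\ldots
$$
They left the following question open.

\medskip
{\bf Question 1}. {\it What is the value of $\beta$?}

\medskip
Further results on small non-extendible packings can be found in \cite{DI,MO}, but we know of no earlier improvement of either bound on $\beta$. If the alphabet is not restricted, non-extendible codes are the combinatorial form of unextendible product bases of qubits. Their least size is then at most $d+4$ (\cite{J}), and all their possible sizes were recently determined by Cheng and Chen \cite{CC}. By (\ref{lower}), the smallest of these codes need alphabets which grow with $d$, so they do not help in Question 1.

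In this paper we answer Question 1 by showing that (\ref{lower}) is sharp up to a factor of order $d$:

\begin{theorem}\label{main}
Let $q\geq 4$ be a power of two. There is a constant $c_q$ such that for every $d\geq 1$
$$
\Bigl(\frac{q}{q-1}\Bigr)^d\leq f_q(d)\leq c_q\,d\,\Bigl(\frac{q}{q-1}\Bigr)^d .
$$
In particular, $\beta=\ln(4/3)$.
\end{theorem}

We derive it from the existence of a code whose possible extensions are all confined to a small set:

\begin{theorem}\label{conf}
Let $q\geq 4$ be a power of two. There are constants $A$ and $\nu$, depending only on $q$, with the following property. For every sufficiently large $n$ there are a set $C\subset S^n$ with $|C|\leq 2An(q/(q-1))^n$ and a code $V\subset C\times S^{\nu}$ without twin pairs such that every word of $S^{n+\nu}$ which is dichotomous to all words of $V$ belongs to $C\times S^{\nu}$.
\end{theorem}

\begin{remark}
{\rm For a suitable constant $A$, a random set of $An(q/(q-1))^n$ words of length $n$ meets the neighbourhood of every word, so Theorem \ref{main} has the order of the usual random covering bound. But such a set is far from being a code, since a typical member overlaps about $An$ other members. The difficulty is to remove all these overlaps without losing the covering property.}
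\end{remark}

We remove the overlaps by a construction which can be described in terms of {\it cutting}, the operation studied by Kisielewicz in \cite{K}. Add to $S$ a symbol $*$ which stands for a whole coordinate circle of the torus. A word with $*$ at some position can be cut into the twin pair which has $s$ and $s'$ there; the reverse operation is {\it gluing}. The pair $s,s'$ may be chosen freely, and separately for each glued word. In \cite{K} this freedom is used to make the layers of a cube tiling code agree. Here we append blocks of stars to all words of a linear space $C$, cut each block, and keep half of the pieces. The letters of the cuts agree where an overlap has to be removed, and otherwise they are as random as possible. Linearity lets a single block remove a positive fraction of all overlaps, so a bounded number of stars is enough.

Several other ingredients have predecessors. Making the remaining pairs of words dichotomous in extra positions, each of which is of little use to a new word, is the mechanism of Example \ref{ex} and of many constructions of unextendible product bases (\cite{AL,J,CC}). Lemma \ref{cover} uses the doubling argument for linear covering codes of Cohen \cite{Co} and Blinovskii \cite{Bl}, with an exponential potential as in \cite{GHSZ}. Lemmas \ref{chain} and \ref{rank} adapt the increasing chains of Guruswami, H{\aa}stad and Kopparty \cite{GHK}. All these lemmas are proved below, and no computer calculations are used.

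\section{Basic notions on polybox codes}

From now on $q\geq 4$ is a fixed power of two.

\subsection{Words as vectors}

Only the involution on $S$ matters for dichotomy. We may therefore identify $S$ with a vector space over $\F_2$ in such a way that $s'=s+\delta$ for a fixed letter $\delta\neq 0$. Then $S^n$ is a vector space over $\F_2$ too, and all linear notions below refer to this structure. The {\it weight} $\wt(x)$ of a word $x$ is the number of its non-zero letters. Put
$$
B=(S\setminus\{\delta\})^n,\qquad p=\frac{|B|}{q^n}=\Bigl(\frac{q-1}{q}\Bigr)^n,\qquad \theta=\frac{q-2}{q-1}.
$$
Words $v,w\in S^n$ overlap if and only if $v+w\in B$. Thus $x+B$ is the set of words which overlap $x$. Counting position by position, we get
\begin{equation}\label{inter}
|(x+B)\cap(y+B)|=\theta^{\wt(x+y)}|B| .
\end{equation}

Let $C\subset S^n$ be a subspace. A word $x$ is a {\it leader} if it has the least weight in its coset $x+C$. For a leader $x$ and $c\in C$ we have $\wt(c)\leq \wt(x)+\wt(x+c)\leq 2\wt(x+c)$, that is,
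\begin{equation}\label{leader}
\wt(x+c)\geq \tfrac12\wt(c).
\end{equation}

\subsection{Cutting stars and passing from a subspace to a code}

Fix letters $a,b\in S$ with $b\notin\{a,a'\}$, and let $m\geq1$. For $\alpha\in\F_2^m$ put $s_j=a$ if $\alpha_j=0$ and $s_j=b$ if $\alpha_j=1$. Cutting the word $*\ldots*$ of length $m$ with the pair $s_j,s_j'$ at the $j$th position, for all $j\in[m]$, we obtain the {\it simple} cube tiling code
$$
Q(\alpha)=\{s_1,s_1'\}\times\cdots\times\{s_m,s_m'\}.
$$
For $e\in\F_2$ let $H(\alpha,e)$ consist of those words of $Q(\alpha)$ in which the number of letters $a'$ and $b'$ is congruent to $e$ modulo two. We call $H(\alpha,0)$ and $H(\alpha,1)$ the {\it halves} of $Q(\alpha)$. They are the colour classes of the chessboard colouring of $Q(\alpha)$ (compare \cite{KP}). The $2^{m+1}$ halves are non-empty and pairwise disjoint, and none of them contains a twin pair.

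\begin{lemma}\label{half}
If $z\in S^m$ is dichotomous to every word of $H(\alpha,e)$, then $z\in H(\alpha,e+1)$. In particular, for a given $z$ there is at most one such pair $(\alpha,e)$.
\end{lemma}
\begin{proof}
Let $J=\{j\in[m]\colon z_j\in\{s_j,s_j'\}\}$. Every word of $Q(\alpha)$ which agrees with $z$ on $J$ overlaps $z$. If $J\neq[m]$, then both halves contain such a word, contrary to the assumption. Hence $z\in Q(\alpha)$. Since $z$ overlaps itself, $z\notin H(\alpha,e)$.
\end{proof}

Let $C\subset S^n$ be a subspace, and let $\pi_1,\dots,\pi_t\colon C\to\F_2^m\times\F_2$ be linear maps. We append $t$ blocks of $m$ stars to each $c\in C$, cut them, and keep the half $H(\pi_i(c))$ in the $i$th block. The result is the set
\begin{equation}\label{V}
V=\bigcup_{c\in C}\{c\}\times H(\pi_1(c))\times\cdots\times H(\pi_t(c))\subset S^{n+tm}.
\end{equation}
A set of the form $\pi_i^{-1}(y)$ is called a {\it fibre} of $\pi_i$.

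\begin{lemma}\label{cut}
Suppose that all non-zero words of $C$ have weight at least two, and that for every non-zero $c\in C\cap B$ there is $i\in[t]$ with $\pi_i(c)=(0,1)$.
\begin{enumerate}
\item The set $V$ given by {\rm(\ref{V})} is a code without twin pairs.
\item If a word $xz^1\ldots z^t$, where $x\in S^n$ and $z^i\in S^m$, is dichotomous to all words of $V$, then $C\cap(x+B)$ is contained in a union of $t$ fibres, one for each $\pi_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take two distinct words of $V$, beginning with $c,\bar c\in C$. If $c=\bar c$, then in some block they are distinct words of one half. So they are dichotomous and differ at two or more positions. Let $c\neq\bar c$. Then the words differ at two or more of the first $n$ positions. If $c+\bar c\notin B$, they are dichotomous at one of the first $n$ positions. If $c+\bar c\in B$, then $\pi_i(c)+\pi_i(\bar c)=(0,1)$ for some $i$. In the $i$th block the two words then lie in opposite halves of the same code $Q(\alpha)$, and again they are dichotomous. This proves the first part.

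By Lemma \ref{half}, for each $i$ there is $y_i\in\F_2^m\times\F_2$ such that every half other than $H(y_i)$ contains a word overlapping $z^i$. Suppose that $c\in C\cap(x+B)$ and $\pi_i(c)\neq y_i$ for all $i$. Choose $h^i\in H(\pi_i(c))$ overlapping $z^i$. The word $ch^1\ldots h^t\in V$ overlaps $xz^1\ldots z^t$, a contradiction. Thus $C\cap(x+B)\subset\bigcup_i\pi_i^{-1}(y_i)$.
\end{proof}

\section{Preliminary results}

Our aim is to find a small subspace $C$ and maps $\pi_i$, as in Lemma \ref{cut}, for which the conclusion of the second part of that lemma fails for every $x\notin C$. In this section we choose $C$.

We use the following constants, which depend only on $q$:
$$
\eta=\frac1{4q},\qquad \tau=\frac{4\ln 512}{\eta},\qquad A_0=\frac{4e^{\tau}}{\eta^2},\qquad A=\frac{8A_0\ln q}{\eta}.
$$
Note that $\tau\geq1$ and $A\geq 4q/\eta^2$. The number $n$ is assumed to be large, and $o(1)$ refers to $n\to\infty$. Let $k$ be the integer for which the number $K=2^kp$ satisfies
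$$
An\leq K<2An .
$$
Choose words $g_1,\dots,g_k\in S^n$ independently and uniformly at random. For $\lambda\in\F_2^k$ put $\varphi(\lambda)=\sum_i\lambda_ig_i$, and let $C=\varphi(\F_2^k)$. The images of linearly independent vectors under $\varphi$ are independent and uniformly distributed. This applies in particular to any two distinct non-zero vectors.

\subsection{Distribution of words in a random subspace}

Fix $\gamma\in(0,1/2)$ so small that, for every $n$, at most $2^n$ words of $S^n$ have weight less than $\gamma n$. This is possible, since their number is at most $(2^{h(\gamma)}q^{\gamma})^n$, where $h$ is the binary entropy function.

\begin{lemma}\label{dist}
With probability $1-o(1)$ we have $\wt(\varphi(\lambda))\geq\gamma n$ for all $\lambda\neq0$. In particular, $\varphi$ is then injective.
\end{lemma}
\begin{proof}
The expected number of exceptions is at most $2^k2^nq^{-n}=K(2/(q-1))^n=o(1)$.
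\end{proof}

\begin{lemma}\label{cover}
With probability at least $3/4$, for every $x\in S^n$ there are at least $(1-\eta)K$ vectors $\lambda\in\F_2^k$ with $\varphi(\lambda)\in x+B$.
\end{lemma}
\begin{proof}
Let $k_0$ be the integer for which $K_0=2^{k_0}p$ satisfies $A_0\leq K_0<2A_0$. For large $n$ we have $0<k_0\leq k$. Put $s=k-k_0$, so that $2^s=K/K_0$. For $0\leq i\leq s$ let $N_i(x)$ be the number of $\lambda$ supported on the first $k_0+i$ positions such that $\varphi(\lambda)\in x+B$, and let
$$
F_i=q^{-n}\sum_{x\in S^n}\exp\bigl(-\tau N_i(x)/K_0\bigr).
$$

If $x$ is uniformly distributed and independent of $\varphi$, then the words $x+\varphi(\lambda)$ are uniformly distributed and pairwise independent. So $N_0(x)$ has mean $K_0$ and variance at most $K_0$. By Chebyshev's inequality, it is smaller than $(1-\eta/2)K_0$ with probability at most $4/(\eta^2K_0)\leq e^{-\tau}$. Hence
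$$
\mathbb{E}F_0\leq 2e^{-\tau(1-\eta/2)}.
$$
For $i\geq 1$ we have $N_i(x)=N_{i-1}(x)+N_{i-1}(x+g_{k_0+i})$. Averaging over $g_{k_0+i}$, we see that the conditional expectation of $F_i$, given the earlier generators, is $F_{i-1}^2$. By Markov's inequality, with probability at least $1-\sum_{i\geq0}2^{-i-3}=3/4$ we have
$$
F_0\leq16e^{-\tau(1-\eta/2)}\qquad\text{and}\qquad F_i\leq2^{i+3}F_{i-1}^2\quad\text{for all } i\in[s].
$$

Assume these inequalities, and put $G_i=2^{i+5}F_i$. Then $G_i\leq G_{i-1}^2$ and, by the choice of $\tau$,
$$
G_0\leq512e^{-\tau(1-\eta/2)}=e^{-\tau(1-3\eta/4)}.
$$
Therefore, for every $x$,
$$
\exp\bigl(-\tau N_s(x)/K_0\bigr)\leq q^nF_s\leq q^nG_0^{2^s}\leq q^n\exp\bigl(-\tau(1-3\eta/4)K/K_0\bigr).
$$
It follows that $N_s(x)\geq(1-3\eta/4)K-K_0n(\ln q)/\tau$. The subtracted term is at most $2A_0n\ln q=\eta An/4\leq\eta K/4$.
\end{proof}

For $i\in[n]$ and $s\in S\setminus\{\delta\}$ let $B(i,s)=\{v\in B\colon v_i\neq s\}$.

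\begin{lemma}\label{sub}
With probability at least $3/4$ we have $|C\cap B(i,s)|\leq(\theta+\eta)K+1$ for all $i\in[n]$ and $s\in S\setminus\{\delta\}$.
\end{lemma}
\begin{proof}
Since $|B(i,s)|=\theta|B|$, the number of non-zero $\lambda$ with $\varphi(\lambda)\in B(i,s)$ has mean at most $\theta K$. By pairwise independence, its variance is at most $K$. So it exceeds $(\theta+\eta)K$ with probability at most $1/(\eta^2K)$. There are fewer than $qn$ pairs $(i,s)$, and $qn/(\eta^2K)\leq q/(\eta^2A)\leq1/4$.
\end{proof}

\subsection{Linear dependencies}

We now show that the words of $C$ which overlap $0$ or a leader $x$ satisfy very few linear relations, as long as we do not take too many of them. We need a simple fact on families of sets, in which $\triangle$ denotes the symmetric difference.

\begin{lemma}\label{chain}
Every family of at least $2^{\ell}$ distinct subsets of $[r]$ contains sets $I_0,I_1,\dots,I_{\ell}$ for which there are distinct $j_1,\dots,j_{\ell}\in[r]$ such that, for each $h\in[\ell]$, the set $I_h\triangle I_0$ contains $j_h$ and none of $j_1,\dots,j_{h-1}$.
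\end{lemma}
\begin{proof}
Denote the family by $\mathcal F_0$. Suppose that $h\leq \ell$ and $\mathcal F_{h-1}$ has at least $2^{\ell-h+1}$ members. Choose $j_h$ which belongs to some but not all of them. This splits $\mathcal F_{h-1}$ into two non-empty parts. Let $\mathcal F_h$ be a part with at least $2^{\ell-h}$ members, and take $I_h$ from the other part. At the end take any $I_0\in\mathcal F_{\ell}$. The sets $I_h$ and $I_0$ differ at $j_h$. Both belong to $\mathcal F_{h-1}$, and all members of this family agree at $j_1,\dots,j_{h-1}$. This also shows that the indices are distinct.
\end{proof}

Fix a positive integer $\ell$ with $\theta^{\gamma\ell/2}\leq q^{-4}$, and put $L=2^{\ell}$ and $M=2^{2\ell+3}A$. Next fix $\varepsilon\in(0,1)$ with $(eM/\varepsilon)^{\varepsilon}\leq q$. These constants also depend only on $q$. For $x\in S^n$ let
$$
U_x=B\cup(x+B).
$$

\begin{lemma}\label{rank}
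With probability $1-o(1)$, for every leader $x$ and every set $X\subset C\cap U_x$ with $|X|\leq\varepsilon n$, the span of $X$ has dimension at least $|X|-L$.
\end{lemma}
\begin{proof}
Call a word $w$ {\it $x$-far} if $\wt(w)\geq\gamma n/2$ and $\wt(w+x)\geq\gamma n/2$. For such $w$, the set $U_x\cap(w+U_x)$ is the union of four sets to which (\ref{inter}) applies, and so
\begin{equation}\label{far}
|U_x\cap(w+U_x)|\leq4\theta^{\gamma n/2}|B| .
\end{equation}

Suppose that the conclusion of Lemma \ref{dist} holds, and that a leader $x$ and a set $X$ violate the assertion. Choose in $X$ a basis $u_1,\dots,u_r$ of its span. Then $r\leq\varepsilon n$, and $u_i=\varphi(\lambda^i)$ for linearly independent $\lambda^1,\dots,\lambda^r$. Write $u_I=\sum_{i\in I}u_i$ for $I\subset[r]$. The set $X$ contains more than $L$ words outside the basis, and at most one of them is zero. Hence there are at least $2^{\ell}$ sets $I\subset[r]$ with $|I|\geq2$ and $u_I\in U_x$. Apply Lemma \ref{chain} to these sets. Put $y=u_{I_0}$ and
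\begin{equation}\label{wh}
w_h=y+\sum_{i\in(I_h\triangle I_0)\setminus\{j_h\}}u_i\qquad(h\in[\ell]).
\end{equation}
Then $w_h=u_{I_h}+u_{j_h}$. Since $|I_h|\geq2$, this is a non-zero word of $C$, and it is $x$-far by Lemma \ref{dist} and (\ref{leader}). Consequently,
\begin{equation}\label{event}
u_i\in U_x\ \text{ for all } i\in[r],\qquad w_h\text{ is $x$-far and } u_{j_h}\in w_h+U_x\ \text{ for all } h\in[\ell].
\end{equation}

It remains to show that (\ref{event}) is unlikely to hold for any choice of the data. So fix arbitrary words $x,y\in S^n$, linearly independent vectors $\lambda^1,\dots,\lambda^r$, and sets $I_h\subset[r]$ and indices $j_h$ related as in Lemma \ref{chain}. Put $u_i=\varphi(\lambda^i)$ and define $w_h$ by (\ref{wh}). The words $u_i$ are independent and uniformly distributed. Reveal first those with $i\notin\{j_1,\dots,j_{\ell}\}$; each of them lies in $U_x$ with probability at most $2p$. Then reveal $u_{j_{\ell}},\dots,u_{j_1}$, in this order. The sum in (\ref{wh}) involves none of $u_{j_1},\dots,u_{j_h}$, so $w_h$ is known before $u_{j_h}$ is revealed. By (\ref{far}), the probability of (\ref{event}) is at most
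$$
(2p)^{r-\ell}\bigl(4p\,\theta^{\gamma n/2}\bigr)^{\ell}\leq2^{\ell}(2p)^rq^{-4n}.
$$

There are $q^{2n}$ choices of $x,y$. There are at most $2^{kr}/r!$ sets $\{\lambda^1,\dots,\lambda^r\}$, and it is enough to consider one ordering of each. The sets $I_h$ and the indices $j_h$ can be chosen in at most $2^{r(\ell+1)}r^{\ell}\leq2^{r(2\ell+1)}$ ways. Since $2p\cdot2^k=2K<4An$, the total probability is at most
$$
2^{\ell}q^{-2n}\sum_{r\leq\varepsilon n}\frac{(Mn)^r}{r!}
\leq2^{\ell}q^{-2n}\Bigl(\frac M{\varepsilon}\Bigr)^{\varepsilon n}\sum_{r\geq0}\frac{(\varepsilon n)^r}{r!}
=2^{\ell}q^{-2n}\Bigl(\frac{eM}{\varepsilon}\Bigr)^{\varepsilon n}\leq2^{\ell}q^{-n}.
$$
Together with Lemma \ref{dist}, this proves the assertion.
\end{proof}

\subsection{Outline of the proof of Theorem \ref{conf} and the choice of the subspace}

The maps $\pi_i$ must send the words of $(C\cap B)\setminus\{0\}$ to $(0,1)$. We shall split these words into a bounded number of linearly independent sets $Z_i$, prescribe $\pi_i$ on $Z_i$, and choose it at random otherwise. Then $C\cap B$, apart from $0$, does lie in $t$ fibres. We have to show that $C\cap(x+B)$ does not for any non-zero leader $x$, even one of weight one. The reason is that this set has many words outside $B$, and these are almost independent of $Z_i$. The next corollary collects what is needed.

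\begin{corollary}\label{good}
For every sufficiently large $n$ there is a subspace $C\subset S^n$ with $|C|=2^k$ such that:
\begin{itemize}
\item[\rm(a)] every non-zero word of $C$ has weight at least two;
\item[\rm(b)] $|C\cap B|\leq2K$;
\item[\rm(c)] for every $x\neq0$ the set $C\cap(x+B)$ has at least $K/(2q)$ words outside $B$;
\item[\rm(d)] if $x$ is a leader, $X\subset C\cap U_x$ and $|X|\leq\varepsilon n$, then the span of $X$ has dimension at least $|X|-L$.
\end{itemize}
\end{corollary}
\begin{proof}
The conclusions of Lemmas \ref{dist}, \ref{cover}, \ref{sub} and \ref{rank} hold together with probability at least $1/2-o(1)$. Fix $\varphi$ for which they hold. Then $|C|=2^k$, and (a) and (d) are true.

The set $B$ is the union of $B(1,s)$ and $B(1,\bar s)$ for any two distinct letters $s,\bar s\neq\delta$. As $\theta+\eta<1$, Lemma \ref{sub} gives (b) for large $n$.

Let $x\neq0$, and choose $i$ with $x_i\neq0$. Then $x_i+\delta\neq\delta$ and $B\cap(x+B)\subset B(i,x_i+\delta)$. By Lemmas \ref{cover} and \ref{sub}, the number of words in (c) is at least
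$$
(1-\eta)K-(\theta+\eta)K-1=\Bigl(\frac1{q-1}-\frac1{2q}\Bigr)K-1,
$$
which is at least $K/(2q)$ for large $n$.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{conf}}

Put
$$
t=(L+1)\lceil9A/\varepsilon\rceil,\qquad \kappa=\frac{A}{2qt},
$$
and note that $\kappa\leq\varepsilon/2$. Fix a positive integer $m$ such that
\begin{equation}\label{m}
(m+1)\kappa>2A+\log_2q,
\end{equation}
and let $\nu=tm$. None of these numbers depends on $n$. Let $n$ be large, and let $C$ be as in Corollary \ref{good}. Then $|C|=K/p\leq2An(q/(q-1))^n$.

\medskip
{\it The sets $Z_i$.} By (b), the set $Z=(C\cap B)\setminus\{0\}$ has fewer than $4An$ words. For large $n$ it can therefore be split into at most $\lceil9A/\varepsilon\rceil$ groups, each with at most $\varepsilon n/2$ words. By (d) with $x=0$, each group is the union of a linearly independent set and at most $L$ further words. Each of these further words is non-zero, so it is by itself a linearly independent set. Thus
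$$
Z=Z_1\cup\dots\cup Z_t,
$$
where every $Z_i$ is linearly independent, possibly empty, and $|Z_i|\leq\varepsilon n/2$.

\medskip
{\it The maps $\pi_i$.} Extend $Z_i$ to a basis of $C$. Let $\pi_i\colon C\to\F_2^m\times\F_2$ be the linear map which equals $(0,1)$ on $Z_i$ and takes independent, uniformly distributed values on the other words of this basis. If some words of $C$ are linearly independent modulo the span of $Z_i$, then their images under $\pi_i$ are independent and uniformly distributed. By (a), the assumptions of Lemma \ref{cut} hold for every outcome.

\medskip
{\it The fibres.} Let $\rho=\lfloor\kappa n\rfloor$. For each non-zero leader $x$ we use (c) to fix a set
$$
W_x\subset\bigl(C\cap(x+B)\bigr)\setminus B\qquad\text{with}\qquad |W_x|=\lceil K/(2q)\rceil\leq K .
$$
Consider $i\in[t]$ and a set $P\subset W_x$ with $|P|=\rho$. The sets $Z_i$ and $P$ are disjoint, because $Z_i\subset B$. Their union lies in $C\cap U_x$ and has at most $\varepsilon n$ words. By (d), its span has dimension at least $|Z_i|+\rho-L$. So $P$ contains $\rho-L$ words which are linearly independent modulo the span of $Z_i$. It follows that $\pi_i$ is constant on $P$ with probability at most $2^{-(m+1)(\rho-L-1)}$.

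There are at most $q^n\cdot t\cdot2^{K}$ triples $(x,i,P)$, and $K<2An$. By (\ref{m}),
$$
q^n\,t\,2^{2An}\,2^{-(m+1)(\rho-L-1)}=o(1).
$$
Hence we can fix the maps $\pi_i$ so that no fibre of any of them contains $\rho$ words of any set $W_x$. Since $|W_x|\geq An/(2q)\geq t\rho$, no set $W_x$ is contained in a union of $t$ fibres.

\medskip
{\it The code.} Define $V\subset C\times S^{\nu}$ by (\ref{V}). By the first part of Lemma \ref{cut}, it is a code without twin pairs. Suppose that a word $xz^1\ldots z^t$ with $x\notin C$ is dichotomous to all words of $V$. By the second part of Lemma \ref{cut}, the set $C\cap(x+B)$ lies in a union of $t$ fibres. Let $x_0$ be a leader of the coset $x+C$. Then $x_0\neq0$, the word $c=x+x_0$ belongs to $C$, and
$$
C\cap(x_0+B)=c+\bigl(C\cap(x+B)\bigr).
$$
The maps $\pi_i$ are linear, so a translate of a fibre by $c$ is again a fibre. Thus $W_{x_0}$ lies in a union of $t$ fibres, a contradiction. \hfill$\square$

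\subsection{Proof of Theorem \ref{main}}

The lower bound is (\ref{lower}). Let $d$ be large, put $n=d-\nu$, and take $C$ and $V$ from Theorem \ref{conf}. Add words to $V$ one at a time, keeping it a code, for as long as this is possible. We obtain a non-extendible code $\bar V\subset S^d$. Every added word is dichotomous to all words of $V$, and so $\bar V\subset C\times S^{\nu}$. Therefore
$$
f_q(d)\leq|\bar V|\leq q^{\nu}|C|\leq2Aq^{\nu}\,d\,\Bigl(\frac q{q-1}\Bigr)^d .
$$
The finitely many remaining values of $d$ are covered by enlarging the constant. For $q=4$ the two bounds give $\frac1d\ln f_4(d)\to\ln(4/3)$. \hfill$\square$

\section{Some consequences and open problems}

\subsection{Some consequences of Theorems \ref{main} and \ref{conf}}

A non-extendible code $V\subset S^d$ stays non-extendible when new pairs of letters are added to $S$. Indeed, a new letter never makes a word dichotomous to a word of $V$. So in a word which is dichotomous to all words of $V$ we could replace the new letters by arbitrary old ones, and this would extend $V$ within $S^d$. Applying this to the alphabet $\R/2\Z$ with $s'=s+1$, we obtain:

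\begin{corollary}
For every $d$ there is a packing of $\T^d$ by unit cubes with half-integer translation vectors which has density at most $c_4\,d\,(2/3)^d$, and to which no translate of the unit cube by a real vector can be added. Every such packing has density at least $(2/3)^d$. \hfill$\square$
\end{corollary}

The {\it Keller graph} of dimension $d$ has the vertex set $S^d$, where $q=4$. Two words are adjacent in it if they are dichotomous and are not a twin pair (\cite{CS,LS}). Its largest cliques decide Keller's conjecture for half-integer tilings. Theorem \ref{conf} describes the other extreme.

\begin{corollary}
The least size of an inclusion-maximal clique in the Keller graph of dimension $d$ is at least $4^d/(3^d+d)$ and at most $O(d\,(4/3)^d)$.
\end{corollary}
\begin{proof}
A word is non-adjacent to exactly $3^d+d$ words, itself included, which gives the lower bound. The code $V$ from Theorem \ref{conf} has no twin pairs, so it is a clique. Every maximal clique containing it lies in $C\times S^{\nu}$.
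\end{proof}

Finally, replace $a,a'$ and $b,b'$ by two orthonormal bases of $\mathbb C^2$ which span four distinct lines, and replace words by tensor products. Dichotomy becomes orthogonality. A non-zero vector of $\mathbb C^2$ is orthogonal to at most one of the four vectors. Hence a code with fewer than $2^d$ words is non-extendible exactly when it gives an {\it unextendible product basis}, that is, an incomplete orthonormal set of product vectors to which no non-zero product vector is orthogonal.

\begin{corollary}
For large $d$, the least size of an unextendible product basis of $d$ qubits which uses only two given bases on each qubit is between $(4/3)^d$ and $c_4\,d\,(4/3)^d$. \hfill$\square$
\end{corollary}

\subsection{Open problems}

Theorem \ref{main} determines $f_4(d)$ only up to a factor of order $d$. In the proof this factor comes from the requirement $K\geq An$, which allows us to treat all words $x$ at once.

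\medskip
{\bf Problem 1}. Is the sequence $f_4(d)\,(3/4)^d$ bounded?

\medskip
For an arbitrary even $q\geq4$, the observation opening the previous subsection gives $f_q(d)\leq f_{\bar q}(d)$, where $\bar q$ is the largest power of two not exceeding $q$. This does not match (\ref{lower}) unless $q=\bar q$, and our construction needs $S$ to be a vector space over $\F_2$.

\medskip
{\bf Problem 2}. Is it true that $f_q(d)^{1/d}\to q/(q-1)$ for every even $q\geq 4$, and in particular for $q=6$?

\end{document}
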